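# Schatten norm compressions of every order: sharp positivity bounds and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vuong and Osaka, and independently Sra, proved that $[\|H_{ij}\|_p^p]$ is positive semidefinite whenever $H$ is a positive $3\times3$ block matrix and $1\le p\le2$. We find the sharp form of this theorem for any number $N$ of blocks:
$$\lambda_{\min}\ \ge\ -\frac{\lfloor N/2\rfloor^{1-p/2}-1}{\lfloor N/2\rfloor^{1-p/2}+1}\ \lambda_{\max}.$$
We also find the best constant for every $N$ when $0<p<1$, and its exact asymptotics when $p>2$. For $1<p<2$ we determine all cases of equality in the three-point theorem: they come only from commuting operators. The results hold in every von Neumann algebra, including type III.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra, with Haagerup spaces $L^p$ and trace functional $\operatorname{tr}$ on $L^1\cong\mathcal M_*$. For semifinite $\mathcal M$ these are the usual tracial spaces, and for matrices they are the Schatten classes. For $0<p<\infty$ and $A,B\in L^1_+$, put
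$$F_p(A,B)=\big\|A^{1/(2p)}B^{1/(2p)}\big\|_p^p .$$
This kernel is symmetric, $F_p(A,A)=\operatorname{tr}A$, and $F_p(c^2A,B)=cF_p(A,B)$ for $c\ge0$. The kernel $\operatorname{tr}(P^{1/2}QP^{1/2})^r$ of [VO] is $F_{2r}(P^{2r},Q^{2r})$.

A **$p$-compression of order $N$** is a matrix
$$K=[F_p(A_i,A_j)]_{i,j=1}^N,\qquad A_1,\dots,A_N\in L^1_+,$$
over any $\mathcal M$. These are exactly the matrices $[\|H_{ij}\|_p^p]$ with $H$ a positive block operator. Indeed, let $H\in L^p_+$ and $H_{ij}=e_iHe_j$, where the $e_i$ are orthogonal projections. The polar decompositions $H^{1/2}e_i=A_i^{1/(2p)}u_i$ give $\|H_{ij}\|_p^p=F_p(A_i,A_j)$. Conversely, take $H=[A_i^{1/(2p)}A_j^{1/(2p)}]$.

### Previously known results

Vuong and Osaka [VO, Theorem 1.1] proved that $K\ge0$ when $N=3$, $1\le p\le2$ and $\mathcal M$ has a faithful normal finite trace. They also extended this to semifinite algebras. Sra [S] proved the matrix case independently. This settled a conjecture of Lin and van den Driessche [LD]. For matrices, the case $p=1$ is due to Drury [D], and the case $p=2$, for all $N$, to Marcus and Watkins [MW].

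Both recent proofs use a one-versus-many inequality [VO, Proposition 2.3], which is the case $m=1$ of Theorem 2(b) below.

Positivity fails for $N=4$ when $1\le p<2$, and for $N=3$ when $p\notin[1,2]$ [VO, Remark 2.4 and Proposition 5.1]. Sra notes that positive definite $H$ gives a positive definite compression, and he gives a singular example. The type III case is left open in [VO, §7.4]. To my knowledge, neither a sharp bound beyond the positive range nor a description of the equality cases was known.

### New results

For $N\ge2$, let $\Gamma_p(N)$ be the least $\Gamma\ge1$ such that every $p$-compression $K$ of order $N$ satisfies
$$\lambda_{\min}(K)\ \ge\ -\frac{\Gamma-1}{\Gamma+1}\,\lambda_{\max}(K). \tag{1}$$
Thus $\Gamma_p(N)=1$ means that all such $K$ are positive semidefinite. For $p>2$ put $\kappa_p=\frac2p\left(\frac p2-1\right)^{1-2/p}$.

**Theorem 1.** For every $N\ge2$,
$$\Gamma_p(N)=\begin{cases}\lfloor N/2\rfloor^{1/2}\,\lceil N/2\rceil^{(1-p)/2},&0<p\le1,\\[1mm] \lfloor N/2\rfloor^{1-p/2},&1\le p\le2.\end{cases}$$
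In these ranges equality in (1) is attained with scalar blocks. For $p>2$,
$$\Gamma_p(N)\le1+\kappa_p(N/2)^{1-2/p},\qquad \Gamma_p(N)\sim\kappa_p(N/2)^{1-2/p}\quad(N\to\infty).$$

The case $N=3$, $1\le p\le2$ is the main theorem of [VO], now without any hypothesis on the algebra. The case $N=4$ shows that the four-point counterexample in [VO] is the worst possible.

Theorem 1 follows from a sharp Cauchy–Schwarz inequality. For a finite family $\mathbf A=(A_i)$ in $L^1_+$, write $\mathcal E_p(\mathbf A)=\sum_{i,i'}F_p(A_i,A_{i'})$. Let $C_p(m,n)$ be the least constant for which
$$\sum_{i=1}^m\sum_{j=1}^nF_p(A_i,B_j)\le C_p(m,n)\,\mathcal E_p(\mathbf A)^{1/2}\,\mathcal E_p(\mathbf B)^{1/2} \tag{2}$$
holds for all such families in all von Neumann algebras.

**Theorem 2.** Let $1\le m\le n$.

- **(a)** For $0<p\le1$, $\ C_p(m,n)=m^{1/2}n^{(1-p)/2}$.
- **(b)** For $1\le p\le2$, $\ C_p(m,n)=m^{1-p/2}$.
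- **(c)** For $p>2$, $C_p(m,n)$ is comparable to $(mn)^{1/2-1/p}$, with constants depending only on $p$. Moreover $C_p(1,n)^2\sim\kappa_pn^{1-2/p}$ as $n\to\infty$, and $C_p(m,n)\sim\kappa_p(mn)^{1/2-1/p}$ as $m,n\to\infty$.

The next theorem determines when the positivity is strict.

**Theorem 3 (rigidity).** Let $1<p<2$ and $K=[F_p(A_i,A_j)]_{i,j=1}^N$. Suppose $x\in\mathbb R^N$ has at most one negative coordinate. Then $x^{\mathsf T}Kx\ge0$. Equality holds if and only if the $A_i$ with $x_i\ne0$ commute pairwise and $\sum_ix_iA_i^{1/2}=0$.

Up to sign, every $x\in\mathbb R^3$ has at most one negative coordinate. So Theorem 3 computes the kernel of every compression of order three. Such a compression is **positive definite**, unless two of the $A_i$ are linearly dependent, or all three commute and have linearly dependent square roots.

This rigidity fails at both endpoints. At $p=2$ any linear relation among the $A_i^{1/2}$ gives equality. At $p=1$ so do three points on a Bures geodesic.

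Finally, consider the distances studied in [VO]:
$$d_t(A,B)^2=\tfrac12(\operatorname{tr}A+\operatorname{tr}B)-F_{2/t}(A,B),\qquad t>0.$$

**Corollary 4.** Let $\mathcal M$ be any von Neumann algebra.

- **(a)** For $1\le t\le2$, $d_t$ is a complete metric on $L^1_+$ and induces the norm topology. For other $t$, it is a metric if and only if $\mathcal M$ is abelian.
- **(b)** Let $1<t<2$ and $C\notin\{A,B\}$. Then $d_t(A,B)=d_t(A,C)+d_t(C,B)$ if and only if $A$ and $B$ commute and $C^{1/2}=(1-\lambda)A^{1/2}+\lambda B^{1/2}$ for some $0<\lambda<1$.

For $p>2$ the constants are determined here only asymptotically. In particular, the exact value of $\Gamma_p(3)$ in that range remains open.

## 2. Preliminaries

We use the standard theory in [T, Chapter II] and [FK]. Let $\mathcal R$ be the modular crossed product of $\mathcal M$, with dual action $\theta$. All products are taken in the $*$-algebra of measurable operators affiliated with $\mathcal R$. For $\operatorname{Re}z\ge0$ let
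$$L_z=\{x:\theta_t(x)=e^{-tz}x\ \text{ for all }t\in\mathbb R\}.$$
Then $L_0=\mathcal M$, $L_{1/p}=L^p$, $L_z^*=L_{\bar z}$ and $L_zL_w\subset L_{z+w}$. A reader interested only in matrices may read every $L_z$ as the matrix algebra.

The support of $h\ge0$ is $s(h)$, and powers of $h$ vanish on its kernel. We often cancel a factor, using that $xh^z=0$ implies $x\,s(h)=0$. We also use the following standard facts:

- Hölder's inequality for all positive exponents, and cyclicity of $\operatorname{tr}$;
- subadditivity of $\|\cdot\|_r^r$ for $0<r\le1$ [FK, Theorem 4.9(iii)];
- strict convexity of $L^p$ for $1<p<\infty$.

For $h,k\in L^1_+$ and $a\in\mathcal M$, the map $z\mapsto h^zak^{1-z}$ is holomorphic from $0<\operatorname{Re}z<1$ into $L^1$. Indeed, powers are holomorphic in the measure topology, which agrees with the norm topology on $L^1$ [T]. Since $h^{iy}ak^{-iy}\in\mathcal M$ for real $y$, Hölder's inequality gives
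$$\|h^zak^{1-z}\|_1\le\|a\|\,(\operatorname{tr}h)^{\operatorname{Re}z}(\operatorname{tr}k)^{1-\operatorname{Re}z}. \tag{3}$$

For $0<p\le q$ we have
$$F_q(A,B)\le F_p(A,B)\le F_q(A,B)^{p/q}\,(\operatorname{tr}A\operatorname{tr}B)^{(1-p/q)/2}. \tag{4}$$
The first inequality is the Araki–Lieb–Thirring inequality. In this generality it is [K, Theorem 1(x)] with $\alpha=1/2$ and $z=p/2$. The second is Hölder's inequality applied to $A^\varepsilon\big(A^{1/(2q)}B^{1/(2q)}\big)B^\varepsilon$, where $\varepsilon=\frac1{2p}-\frac1{2q}$; for matrices see [IRS]. Hölder's inequality also gives $F_p(A,B)\le(\operatorname{tr}A\operatorname{tr}B)^{1/2}$.

For $T=u|T|\in L^p$ and $\operatorname{Re}z>0$, put $T^{[z]}=u|T|^{pz}\in L_z$. Then
$$T^{[1/p]}=T,\qquad (T^{[z]})^*=(T^*)^{[\bar z]},\qquad \|T^{[\sigma]}\|_{1/\sigma}^{1/\sigma}=\|T\|_p^p\quad(\sigma>0).$$

Let $\mathbb S=\{0<\operatorname{Re}z\le\frac12\}$. The next lemma is the standard analytic continuation of Connes cocycles; compare [H, Lemma A.58].

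**Lemma 5.** Let $W_1,\dots,W_n\in L^1_+$ and $W=\sum_kW_k$. For $z\in\mathbb S$ there are unique contractions $c_k(z)\in s(W_k)\,\mathcal M\,s(W)$ with
$$W_k^z=c_k(z)W^z.$$
They are $\sigma$-weakly continuous on $\mathbb S$ and holomorphic in its interior. If $\operatorname{Re}z=\frac12$, then $\sum_kc_k(z)^*c_k(z)=s(W)$.

*Proof.* The Löwner–Heinz inequality gives $W_k^{2\operatorname{Re}z}\le W^{2\operatorname{Re}z}$. Douglas factorization then gives a unique contraction in $\mathcal R$ with the stated identity and supports. By uniqueness it is fixed by $\theta$, so it lies in $\mathcal M$.

Take vectors $\xi$ and $\eta$ in spectral subspaces of $W$ and $W_k$, respectively, for a compact subinterval of $(0,\infty)$. Then $\langle\eta,c_k(z)\xi\rangle=\langle W_k^{\bar z}\eta,W^{-z}\xi\rangle$ extends to an entire function. Density and the uniform bound give continuity and holomorphy.

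If $\operatorname{Re}z=\frac12$, then $W^{\bar z}\big(\sum_kc_k(z)^*c_k(z)\big)W^z=\sum_kW_k=W$. Cancelling the outer factors proves the last claim. ∎

## 3. An interpolation inequality and its equality case

For matrices, inequality (5) below and its proof by interpolation are due to Sra [S, §2]. We need it in arbitrary algebras, together with its equality case. Extracting equality conditions from an interpolation argument is an idea used by Jenčová [J] for Rényi divergences. Write $1/p'=1-1/p$.

**Lemma 6.** Let $1<p\le2$, let $c_k$ be as in Lemma 5, and let $T_1,\dots,T_n\in L^p$. Put $T=\sum_kT_kc_k(1/p')$. Then
$$\|T\|_p^p\le\sum_k\|T_k\|_p^p. \tag{5}$$
If $p<2$ and equality holds, then
$$T_k^{[\sigma]}=T^{[\sigma]}c_k(\sigma)^*\qquad\text{for all }k\text{ and }0<\sigma\le\tfrac12. \tag{6}$$

*Proof.* Put $\alpha=\|T\|_p^p$, $\beta_k=\|T_k\|_p^p$ and $\beta=\sum_k\beta_k$. Both claims are trivial if $\alpha=0$, so assume $\alpha>0$. Then $\beta>0$ too. Define
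$$\varphi(z)=\sum_k\operatorname{tr}\Big((T^*)^{[z]}\,T_k^{[1-z]}\,c_k(z)\Big),\qquad \psi(z)=\alpha^{-z}\beta^{z-1}\varphi(z).$$
Each product $(T^*)^{[z]}T_k^{[1-z]}$ has the form in (3). So $\psi$ is continuous on $\mathbb S$ and holomorphic in its interior, and
$$|\psi(z)|\le\sum_k(\beta_k/\beta)^{1-\operatorname{Re}z}\le n^{\operatorname{Re}z}. \tag{7}$$

Let $\operatorname{Re}z=\frac12$, so that $1-z=\bar z$. The space $L_{\bar z}$ has the inner product $\langle\xi,\eta\rangle=\operatorname{tr}(\xi^*\eta)$. Set
$$\xi_k=T^{[\bar z]}c_k(z)^*,\qquad \eta_k=T_k^{[\bar z]}.$$
Then $\varphi(z)=\sum_k\langle\xi_k,\eta_k\rangle$ and $\sum_k\|\eta_k\|^2=\beta$. By Lemma 5,
$$\sum_k\|\xi_k\|^2=\operatorname{tr}\big(|T|^ps(W)\big)\le\alpha.$$
Hence $|\psi|\le1$ on this line.

Apply the three-lines theorem on $\varepsilon\le\operatorname{Re}z\le\frac12$, using (7) on the left edge, and let $\varepsilon\downarrow0$. This gives $|\psi|\le1$ on $\mathbb S$. Since $\varphi(1/p')=\alpha$, we obtain $(\alpha/\beta)^{1/p}=\psi(1/p')\le1$, which is (5).

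Now suppose $p<2$ and $\alpha=\beta$. Then $\psi$ equals $1$ at the interior point $1/p'$, so $\varphi\equiv\alpha$ by the maximum principle. On $\operatorname{Re}z=\frac12$ it follows that $\sum_k\|\xi_k-\eta_k\|^2\le0$. Taking adjoints,
$$(T_k^*)^{[z]}=c_k(z)(T^*)^{[z]}\qquad(\operatorname{Re}z=\tfrac12). \tag{8}$$
In particular $s(|T_k^*|)\le s(|T^*|)$. Multiplying (8) on the right by $T^{[1-z]}$ gives
$$(T_k^*)^{[z]}T^{[1-z]}=c_k(z)|T|^p.$$
Both sides are $L^1$-valued, weakly continuous on $\mathbb S$ and holomorphic inside. They agree on the boundary line, so by the reflection principle they agree on $\mathbb S$. At a real point $\sigma$ this says
$$\Big((T_k^*)^{[\sigma]}-c_k(\sigma)(T^*)^{[\sigma]}\Big)T^{[1-\sigma]}=0.$$
The bracket has right support at most $s(|T^*|)$, which is the left support of $T^{[1-\sigma]}$. So the bracket vanishes, and taking adjoints gives (6). ∎

We now extend the one-versus-many inequality of [VO] to all von Neumann algebras. The operator $Y$ in the proof is a factorized, inverse-free form of the transported sum in [VO, Lemma 2.2].

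**Proposition 7.** Let $1\le p\le2$, $A_0,\dots,A_n\in L^1_+$, and $K_{jk}=F_p(A_j,A_k)$. Put $L=\sum_{j=1}^nK_{0j}$ and $E=\sum_{j,k=1}^nK_{jk}$. Then $L^2\le K_{00}E$.

*Proof.* Let $X_j=A_j^{1/(2p)}$. For $j\ge1$ take the polar decomposition
$$X_0X_j=W_j^{1/p}v_j,\qquad W_j\in L^1_+,\quad v_jv_j^*=s(W_j).$$
Then $\operatorname{tr}W_j=K_{0j}$, so $W=\sum_jW_j$ has trace $L$. With $c_k$ from Lemma 5, define
$$Y=\sum_{k=1}^nX_kv_k^*\,c_k(1/p')\in L^{2p}.$$
If $p=1$, read $c_k(0)$ as $1$; then (5) is the triangle inequality. We have
$$X_0Y=\sum_kW_k^{1/p}c_k(1/p')=W^{1/p}. \tag{9}$$
For $p>1$, the last equality holds because both sides have right support at most $s(W)$, and both become $W$ after right multiplication by $W^{1/p'}$.

By (5), every $Z\in L^{2p}$ satisfies
$$\|ZY\|_p^p\le\sum_k\|ZX_kv_k^*\|_p^p\le\sum_k\|ZX_k\|_p^p.$$
Use this first with $Z=Y^*$ and then with $Z=X_j$:
$$\|Y\|_{2p}^{2p}\le\sum_{j=1}^n\|X_jY\|_p^p\le\sum_{j,k=1}^n\|X_jX_kv_k^*\|_p^p\le E. \tag{10}$$
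By (9) and Hölder's inequality,
$$L=\|X_0Y\|_p^p\le K_{00}^{1/2}\,\|Y\|_{2p}^p\le(K_{00}E)^{1/2}. \tag{11}$$
This proves the proposition. ∎

## 4. Rigidity: proof of Theorem 3

If $A$ and $B$ commute, then $F_p(A,B)=\operatorname{tr}(A^{1/2}B^{1/2})$. So when the $A_i$ with $x_i\ne0$ commute, $x^{\mathsf T}Kx=\|\sum_ix_iA_i^{1/2}\|_2^2$. This proves the "if" part.

If $x$ has no negative coordinate, then $x^{\mathsf T}Kx\ge\sum_ix_i^2\operatorname{tr}A_i$ and the theorem is clear. Otherwise discard the zero coordinates and replace $A_i$ by $x_i^2A_i$. After relabelling, we may assume $x=(-1,1,\dots,1)$, indexed by $0,\dots,n$.

We keep the notation of Proposition 7 and its proof. Then
$$x^{\mathsf T}Kx=\big(\sqrt{K_{00}}-\sqrt E\big)^2+2\big(\sqrt{K_{00}E}-L\big)\ge0.$$
Suppose this vanishes. Then $K_{00}=L=E$, and we may assume the common value is positive. Every inequality in (10) and (11) is an equality, term by term.

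**Step 1: $W=A_0$ and $Y=X_0$.**

By Hölder's inequality, $X_0W^{1/(2p')}$ and $YW^{1/(2p')}$ have $L^2$-norm at most $\sqrt L$. By (9), their inner product is $\operatorname{tr}W=L$. So they are equal, and hence $Y=Ys(W)=X_0s(W)$.

Now (9) reads $X_0^2s(W)=W^{1/p}$. This operator is self-adjoint, so $s(W)$ commutes with $A_0$ and $W=A_0s(W)$. Since $\operatorname{tr}W=\operatorname{tr}A_0$, we get $W=A_0$ and $Y=X_0$.

For each $j\ge1$, equality holds in (5) with $T_k=X_jX_kv_k^*$ and $T=X_jY=X_jX_0=v_j^*W_j^{1/p}$. Lemma 6 gives
$$(X_jX_kv_k^*)^{[\sigma]}=v_j^*\,W_j^\sigma\,c_k(\sigma)^*\qquad(j,k\ge1,\ \ 0<\sigma\le\tfrac12). \tag{12}$$

**Step 2: the diagonal identity.**

Fix $j\ge1$ and let $f=v_j^*v_j$. By (12) with $k=j$, the left support of $X_j^2v_j^*$ is at most $f$. Thus $X_j^2f=fX_j^2f$, so $f$ commutes with $A_j$.

Equality in the last step of (10) gives $\operatorname{tr}(A_jf)=\|X_j^2v_j^*\|_p^p=\operatorname{tr}A_j$. Hence $A_j=fA_jf$, and $(X_j^2v_j^*)^{[\sigma]}=A_j^\sigma v_j^*$.

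Put $B=v_jA_jv_j^*$, so that $\operatorname{tr}B=\operatorname{tr}A_j$. Multiplying (12) on the left by $v_j$ and then taking adjoints, we obtain
$$B^\sigma=W_j^\sigma c_j(\sigma)^*=c_j(\sigma)W_j^\sigma\qquad(0<\sigma\le\tfrac12). \tag{13}$$

**Step 3: $W_j$ commutes with $A_0$.**

We compare (13) at $\sigma=\frac14$ and $\sigma=\frac12$. Write
$$a=W_j^{1/4},\quad b=A_0^{1/4},\quad c=c_j(\tfrac14),\quad c'=c_j(\tfrac12),\quad e=s(W_j).$$
Then $a=cb=bc^*$. From $c'b^2=a^2=acb$ we get $c'b=ac$. So (13) at $\sigma=\frac12$ gives
$$B^{1/2}=c'a^2=c'bc^*a=a\,cc^*a.$$
At $\sigma=\frac14$ it gives $B^{1/4}=ac^*=ca$, and therefore $B^{1/2}=a\,c^*c\,a$. Cancelling $a$ and using $ec=c$, we find
$$ec^*ce=cc^*.$$

Let $g=ce=ece$. Then
$$g^*g=cc^*\ge cec^*=gg^*,\qquad ga=ag^*.$$
In particular $ga^2g^*=(ga)(ag^*)=ag^*ga$. Therefore
$$\begin{aligned}\|g^*a^2-a^2g^*\|_2^2&=\operatorname{tr}(a^4gg^*)+\operatorname{tr}(a^4g^*g)-2\operatorname{Re}\operatorname{tr}(a^2\,ga^2g^*)\\&=\operatorname{tr}\big(a^4(gg^*-g^*g)\big)\le0.\end{aligned}$$
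So $g^*$ commutes with $a^2$, and hence with $a$. Then $ga=ag^*=g^*a$, which forces $g=g^*$.

Consequently $cc^*=g^2=cec^*$, so $c(1-e)=0$. Thus $c=g$ is self-adjoint, and the relation $cb=bc^*$ says that $c$ commutes with $A_0$.

Put $h_j=c^4$. This positive element of $s(A_0)\mathcal Ms(A_0)$ commutes with $A_0$. From $a=cb$ and $B^{1/4}=c^2b$ we get
$$W_j=h_jA_0,\qquad B=h_j^2A_0.$$

**Step 4: $A_j=h_j^2A_0$.**

Let $e_0=s(A_0)$. We have
$$X_0X_j^2X_0=W_j^{2/p}=X_0B^{1/p}X_0,$$
so $e_0X_j^2e_0=B^{1/p}$. Since $\operatorname{tr}B=\operatorname{tr}A_j$, the contractive projection $y\mapsto e_0ye_0$ on $L^p$ preserves the norm of $X_j^2$. By strict convexity it fixes $X_j^2$. Hence $A_j=B=h_j^2A_0$, which commutes with $A_0$.

Also, $\sum_jW_j=A_0$ gives $\sum_jh_j=e_0$. Therefore
$$\sum_{j=1}^nA_j^{1/2}=A_0^{1/2}.$$

**Step 5: $A_j$ and $A_k$ commute for $j,k\ge1$.**

We now know that $v_j=s(h_j)=s(A_j)$ and $c_j(\sigma)=h_j^\sigma$. So (12) becomes
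$$(X_jX_k)^{[\sigma]}=h_j^\sigma A_0^\sigma h_k^\sigma=A_j^{\sigma/2}A_k^{\sigma/2}.$$
Taking norms in $L^{1/\sigma}$ gives $F_p(A_j,A_k)=F_{1/\sigma}(A_j,A_k)$. In particular $F_2(A_j,A_k)=F_4(A_j,A_k)$. With $y=A_j^{1/4}$ and $w=A_k^{1/4}$,
$$\|yw-wy\|_2^2=2\operatorname{tr}(y^2w^2)-2\operatorname{tr}(ywyw)=2F_2(A_j,A_k)-2F_4(A_j,A_k)=0.$$
This completes the proof. ∎

## 5. The constants: proof of Theorem 2

Throughout this section, $r=p/2$ and $b_j=\operatorname{tr}B_j$.

### The range $1\le p\le2$

The idea is to merge the smaller family into a single operator, at a cost of $m^{1-r}$.

We first recall the reverse Minkowski inequality. If $y_i\in L^r_+$ and $y=\sum_iy_i$, then
$$\sum_i\|y_i\|_r\le\|y\|_r. \tag{14}$$
This is clear for $r=1$. For $r<1$, factor $y_i^{1/2}=a_iy^{1/2}$ with $a_i\in\mathcal M$ and $\sum_ia_i^*a_i=s(y)$, as in Lemma 5. Hölder's inequality gives
$$\|y_i\|_r=\big\|a_iy^{r/2}\cdot y^{(1-r)/2}\big\|_{2r}^2\le\operatorname{tr}(a_i^*a_iy^r)\,(\operatorname{tr}y^r)^{(1-r)/r}.$$
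Summing over $i$ proves (14).

Now put $A_*=\big(\sum_{i=1}^mA_i^{1/p}\big)^p$. For $C\in L^1_+$ let $y_i=C^{1/(2p)}A_i^{1/p}C^{1/(2p)}$. Then
$$F_p(A_i,C)=\|y_i\|_r^r,\qquad F_p(A_*,C)=\Big\|\sum_iy_i\Big\|_r^r.$$
Hence
$$m^{r-1}\sum_iF_p(A_i,C)\le F_p(A_*,C)\le\sum_iF_p(A_i,C). \tag{15}$$
The left inequality follows from (14) and concavity of $u\mapsto u^r$. The right one is subadditivity of $\|\cdot\|_r^r$.

Using the right inequality twice gives $F_p(A_*,A_*)\le\mathcal E_p(\mathbf A)$. The left inequality and Proposition 7 then give
$$\sum_{i,j}F_p(A_i,B_j)\le m^{1-r}\sum_jF_p(A_*,B_j)\le m^{1-r}\,\mathcal E_p(\mathbf A)^{1/2}\mathcal E_p(\mathbf B)^{1/2}.$$

For sharpness, note that $F_p(uu^*,vv^*)=|\langle u,v\rangle|^p$ for unit vectors $u,v$. Let $A_1,\dots,A_m$ project onto the Fourier basis vectors of $\mathbb C^m$. Let $B_1,\dots,B_m$ project onto the standard basis vectors, and put $B_j=0$ for $j>m$. Then $\mathcal E_p(\mathbf A)=\mathcal E_p(\mathbf B)=m$, and the left side of (2) is $m^{2-r}$. This proves (b).

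### The range $0<p\le1$

By (4), $\mathcal E_1(\mathbf B)\le\mathcal E_p(\mathbf B)$. Also
$$\sum_j\sqrt{b_j}\le\Big(n\sum_jb_j\Big)^{1/2}\le\big(n\,\mathcal E_p(\mathbf B)\big)^{1/2}.$$
Let $a_i=\operatorname{tr}A_i$. Apply the second inequality of (4) with $q=1$, then the scalar Hölder inequality, and then Proposition 7 at exponent $1$:
$$\begin{aligned}\sum_jF_p(A_i,B_j)&\le\Big(\sum_jF_1(A_i,B_j)\Big)^p\Big(\sum_j\sqrt{a_ib_j}\Big)^{1-p}\\&\le\big(a_i\,\mathcal E_1(\mathbf B)\big)^{p/2}\big(a_i\,n\,\mathcal E_p(\mathbf B)\big)^{(1-p)/2}\\&\le n^{(1-p)/2}\sqrt{a_i}\;\mathcal E_p(\mathbf B)^{1/2}.\end{aligned}$$
Summing over $i$ and using $\sum_i\sqrt{a_i}\le(m\,\mathcal E_p(\mathbf A))^{1/2}$ gives the upper bound in (a).

For sharpness, work in $\mathbb C^n$. Let the $A_i$ project onto $m$ of the Fourier basis vectors, and the $B_j$ onto all $n$ standard basis vectors. Then $\mathcal E_p(\mathbf A)=m$ and $\mathcal E_p(\mathbf B)=n$, and the left side of (2) is $mn^{1-p/2}$. This proves (a).

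### The range $p>2$

Define
$$\gamma(n)=\max_{0\le u\le1}\frac{1+(n-1)u}{1+(n-1)u^r},\qquad \delta(n)=\max_{d\in\{1,2,\dots\}}\frac{n/d}{1+(n-1)d^{-r}}.$$
We prove that
$$\delta(m)\delta(n)\le C_p(m,n)^2\le\gamma(m)\gamma(n). \tag{16}$$

*Upper bound.* By (4) and the Cauchy–Schwarz inequality in $L^2$,
$$\sum_{i,j}F_p(A_i,B_j)\le\Big\langle\sum_iA_i^{1/2},\sum_jB_j^{1/2}\Big\rangle\le\mathcal E_2(\mathbf A)^{1/2}\mathcal E_2(\mathbf B)^{1/2}.$$
So it suffices to show $\mathcal E_2(\mathbf B)\le\gamma(n)\,\mathcal E_p(\mathbf B)$.

Put $D=\sum_jb_j$ and $G=\sum_{j\ne k}\sqrt{b_jb_k}$, so that $G\le(n-1)D$. If $G=0$ there is nothing to prove. Otherwise write $\mathcal E_2(\mathbf B)=D+Gu$, where $0\le u\le1$. When $b_jb_k>0$, (4) gives
$$F_p(B_j,B_k)\ge\sqrt{b_jb_k}\left(\frac{F_2(B_j,B_k)}{\sqrt{b_jb_k}}\right)^r.$$
By Jensen's inequality, $\mathcal E_p(\mathbf B)\ge D+Gu^r$. Since $u\ge u^r$, the ratio $(D+Gu)/(D+Gu^r)$ is nondecreasing in $G/D$. It is therefore at most $\gamma(n)$.

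*Lower bound.* We use the classical generalized Clifford generators. Their spectral projections form mutually unbiased measurements in the sense of [TFR]. Let $S$ and $Z$ be the shift and clock matrices on $\mathbb C^d$, so that $ZS=\zeta SZ$ with $\zeta=e^{2\pi i/d}$. On $(\mathbb C^d)^{\otimes m}$ put
$$U_j=Z^{\otimes(j-1)}\otimes S\otimes1^{\otimes(m-j)},\qquad P_j=\frac1d\sum_{l=0}^{d-1}U_j^l.$$
Then $P_j$ is the projection onto the fixed space of $U_j$, and it has normalized trace $1/d$.

For $j\ne k$ we have $U_jU_k=\zeta^{\pm1}U_kU_j$. Hence $P_jU_k^lP_j=0$ for $0<l<d$, and so $P_jP_kP_j=P_j/d$.

Construct $P_1',\dots,P_n'$ in the same way with a parameter $d'$. Take $A_i=P_i\otimes1$ and $B_j=1\otimes P_j'$. With respect to the normalized trace,
$$\sum_{i,j}F_p(A_i,B_j)=\frac md\cdot\frac n{d'},\qquad \mathcal E_p(\mathbf A)=\frac md\big(1+(m-1)d^{-r}\big),$$
and similarly for $\mathbf B$. Optimizing over $d$ and $d'$ completes the proof of (16).

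*Asymptotics.* The function $x/(1+x^r)$ on $[0,\infty)$ has maximum $\kappa_p$, attained at $x=(r-1)^{-1/r}$. Substituting $x=(n-1)^{1/r}u$ gives
$$\gamma(n)\le1+\kappa_p(n-1)^{1-1/r}. \tag{17}$$
Choosing $d=\lceil((r-1)n)^{1/r}\rceil$ gives $\delta(n)\ge(\kappa_p-o(1))\,n^{1-1/r}$.

Since $1\le\delta\le\gamma$, both functions are asymptotic to $\kappa_pn^{1-2/p}$. Also $\delta(1)=\gamma(1)=1$. All the assertions in (c) now follow from (16). ∎

## 6. Proof of Theorem 1

We show that, for every $p>0$,
$$\Gamma_p(N)=\max_{m+n=N}C_p(m,n). \tag{18}$$
Call the right side $\Gamma$. Clearly $\Gamma\ge1$.

Let $K=[F_p(A_i,A_j)]$, and let $x\in\mathbb R^N$ be a unit vector. If the coordinates of $x$ all have one sign, then $x^{\mathsf T}Kx\ge0$. Otherwise split the operators $x_i^2A_i$ into two families, according to whether $x_i\ge0$ or $x_i<0$.

Let $U$ be the sum of the two values of $\mathcal E_p$, and let $V$ be the cross sum on the left of (2). Then $2V\le\Gamma U$, which rearranges to
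$$x^{\mathsf T}Kx=U-2V\ge-\frac{\Gamma-1}{\Gamma+1}(U+2V).$$
Since $U+2V=|x|^{\mathsf T}K|x|\le\lambda_{\max}(K)$, inequality (1) follows.

Conversely, take two families, of total size $N$, for which the ratio in (2) equals some $C\ge1$. Rescale one family so that the two values of $\mathcal E_p$ agree. Then $2V=CU$.

Let $K$ be the compression of the nonzero members, and let $\Delta$ be the diagonal matrix of its row sums. By homogeneity, $K'=\Delta^{-1/2}K\Delta^{-1/2}$ is also a $p$-compression. It is similar to a stochastic matrix, so $\lambda_{\max}(K')=1$. Let $x$ be $1$ on the first family and $-1$ on the second. Testing $K'$ on $\Delta^{1/2}x$ gives
$$\lambda_{\min}(K')\le\frac{U-2V}{U+2V}=-\frac{C-1}{C+1}.$$
Restoring the zero members only adds zero eigenvalues. This proves (18).

For $p\le2$, the formulas in Theorem 2 show that $C_p(m,N-m)$ is nondecreasing for $m\le N/2$. So the maximum in (18) is attained at $m=\lfloor N/2\rfloor$. The extremal operators have rank at most one, so they come from a matrix $H$ with scalar blocks.

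For $p>2$, (16), (17) and concavity of $x^{1-2/p}$ give
$$C_p(m,N-m)\le\tfrac12\big(\gamma(m)+\gamma(N-m)\big)\le1+\kappa_p(N/2)^{1-2/p}.$$
Theorem 2(c) with $m=\lfloor N/2\rfloor$ gives the matching asymptotic lower bound. ∎

## 7. Proof of Corollary 4

Let $1\le t\le2$ and $p=2/t$. By Theorem 1, the compression of any triple $A,B,C$ is the Gram matrix of three vectors $\xi_A,\xi_B,\xi_C\in\mathbb R^3$. Their mutual distances are $\sqrt2\,d_t$, so the triangle inequality holds.

Put $\mu=\frac12(\operatorname{tr}A+\operatorname{tr}B)$. By (4) and the arithmetic–geometric mean inequality,
$$F_2(A,B)\le F_p(A,B)\le\tfrac1tF_2(A,B)+\big(1-\tfrac1t\big)\mu.$$
Thus $t^{-1/2}d_1\le d_t\le d_1$, where $\sqrt2\,d_1(A,B)=\|A^{1/2}-B^{1/2}\|_2$. By the Powers–Størmer and Hölder inequalities, $A\mapsto A^{1/2}$ is a homeomorphism of $L^1_+$ onto the closed cone $L^2_+$. So $d_t$ separates points, is complete, and induces the norm topology.

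If $\mathcal M$ is abelian, then $d_t=d_1$ for every $t>0$. If not, $\mathcal M$ contains nonzero $2\times2$ matrix units $e_{ij}$. These define a possibly nonunital embedding $\iota:M_2\to\mathcal M$.

Choose $h=e_{11}he_{11}\in L^1_+$ of trace one, and put $\tilde h=h+e_{21}he_{12}$. Then $\tilde h$ commutes with $\iota(M_2)$, and $\operatorname{tr}(\iota(X)\tilde h)=\operatorname{Tr}X$. So the map $X\mapsto\iota(X)\tilde h$ preserves every $F_p$. By [VO, Proposition 5.1], $d_t$ violates the triangle inequality on positive $2\times2$ matrices for each $t\notin[1,2]$. It therefore does so on $L^1_+$. This proves (a).

For (b), suppose $C\notin\{A,B\}$. Equality in the triangle inequality means that $\xi_C=(1-\lambda)\xi_A+\lambda\xi_B$ for some $0<\lambda<1$. Equivalently, $x^{\mathsf T}Kx=0$ for $x=(1-\lambda,\lambda,-1)$. Theorem 3 gives the stated condition. ∎

## References

- **[D]** S. W. Drury, Positive semidefiniteness of a $3\times3$ matrix related to partitioning, *Linear Algebra Appl.* 446 (2014).
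- **[FK]** T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, *Pacific J. Math.* 123 (1986).
- **[H]** F. Hiai, *Quantum $f$-Divergences in von Neumann Algebras*, Springer, 2021.
- **[IRS]** R. Iten, J. M. Renes and D. Sutter, Pretty good measures in quantum information theory, *IEEE Trans. Inform. Theory* 63 (2017).
- **[J]** A. Jenčová, Preservation of a quantum Rényi relative entropy implies existence of a recovery map, *J. Phys. A* 50 (2017).
- **[K]** S. Kato, On $\alpha$-$z$-Rényi divergence in the von Neumann algebra setting, arXiv:2311.01748.
- **[LD]** M. Lin and P. van den Driessche, Positive semidefinite $3\times3$ block matrices, *Electron. J. Linear Algebra* 27 (2014).
- **[MW]** M. Marcus and W. Watkins, Partitioned Hermitian matrices, *Duke Math. J.* 38 (1971).
- **[S]** S. Sra, The $p$-Bures–Wasserstein distance via $3\times3$ block matrices (with application to $p$-Bures–Wasserstein barycenters), arXiv:2610.15889.
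- **[T]** M. Terp, *$L^p$ spaces associated with von Neumann algebras*, notes, University of Copenhagen, 1981.
- **[TFR]** A. Tavakoli, M. Farkas, D. Rosset, J.-D. Bancal and J. Kaniewski, Mutually unbiased bases and symmetric informationally complete measurements in Bell experiments, arXiv:1912.03225.
- **[VO]** T. D. Vuong and H. Osaka, Three-point trace positivity: Schatten norm compression and interpolating metrics, arXiv:2610.11021.
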